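\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ZN}{\mathbb{Z}/N\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\X}{\overline{X}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Link models for arithmetic Dijkgraaf--Witten theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
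\end{center}

\footnote[0]{2020 Mathematics Subject Classification: 11R34, 57K31, 81T45.\\
Key words: arithmetic Chern--Simons theory, arithmetic topology, Dijkgraaf--Witten theory, Dehn surgery}

{\small\noindent
Abstract: Hirano, Kim and Morishita attached a Dijkgraaf--Witten partition function to a number field with a finite set of primes, and proved that it obeys the analogue of the Dehn filling formula. We show that, if the field has enough roots of unity, their theory is the Dijkgraaf--Witten theory of an actual $3$-manifold. One closed oriented $3$-manifold, with a knot for each tame prime, a handlebody for each wild prime and finitely many Wilson loops, reproduces the gauge fields, Chern--Simons invariants and partition functions for all sets of primes at once. The gluing formula then holds along every closed surface avoiding the loops. For cocycles modulo $N$ and finite gauge groups of level $e$, such a model exists if and only if the field contains the $2Ne$-th roots of unity. We also determine when the link exteriors need no Wilson loops, and when the manifold can be $S^3$.

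\begin{center}{\bf Contents.}\end{center}
\noindent{\bf
Introduction\\
1. Preliminaries on finite groups and surgery\\
2. Classical theory\\
3. Construction of link models\\
4. Quantum theory and gluing formulas\\
References}
}

\sect{Introduction}

Arithmetic Chern--Simons theory is due to M. Kim ([Ki]), who carried the finite gauge theory of Dijkgraaf and Witten ([DW], [FQ]) over to number rings by means of the dictionary between knots and primes ([Mo]). A decomposition formula for his invariant was proved in [CKKPY], and real primes were treated in [H] and [LP]. Hirano, J. Kim and Morishita ([HKM]) then gave the theory the shape of a topological quantum field theory. Let $k$ be a number field containing the group $\mu_N$ of $N$-th roots of unity, let $G$ be a finite group, and let $c\in Z^3(G,\ZN)$. Let $S$ be a finite set of finite primes containing the set $S_N$ of primes dividing $N$. They attach partition functions to the complement $\X_S$ of $S$ in the compactified spectrum $\X_k$ of $\mathcal{O}_k$, and to unions of the $V_\p=\mathrm{Spec}(\mathcal{O}_\p)$. Their main result is the gluing formula ([HKM; Theorem 5.2.4])
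$$\langle Z_{\X_{S_1\sqcup S_2}},\,Z_{V_{S_2}^*}\rangle=Z_{\X_{S_1}},\leqno{(0.1)}$$
which imitates the filling of solid tori into a link exterior.

Later work has supplied further analogues of topological facts: dualities between gauge groups ([E]), BF theory ([PP]), and cobordism categories of pro-$p$ duality groups ([BG]). In the other direction, [Mc], [NU] and [GUW] study infinite links that satisfy analogues of theorems on primes. Those links are not attached to a particular number field.

Our aim is to turn the analogy of [HKM] into an equality. We look for one $3$-manifold and one link in it whose Dijkgraaf--Witten theory is that of the given field $k$, for all $S$ simultaneously. Formula (0.1) then becomes a special case of a gluing formula along arbitrary surfaces.

For a group $P$ and a prime $p$, put $P_1=P$ and $P_{i+1}=P_i^p[P_i,P]$. We say that a finite group has {\em level} $e$ if, for each $p$, its Sylow $p$-subgroups $P$ satisfy $P_{n+1}=1$ with $n=v_p(e)$. Every finite group $G$ has level $\#G$, and an abelian group of exponent $e$ has level $e$. We fix integers $N,e>1$ with the same prime divisors and an arbitrary integer $\nu\geq e$. Let $\cC$ be the class of finite groups of level $e$ whose chief factors have order at most $\nu$. The bound $\nu$ only serves to keep certain quotients finite. For instance, $N=e=\nu=\#G$ covers a given group $G$ with every class in $H^3(G,\mathbb{C}^\times)$.

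A {\em link model} of $k$ consists of a closed oriented $3$-manifold $M$, disjoint handlebodies $T_\p\subset M$ indexed by all finite primes, which are solid tori for $\p\nmid N$, and a finite link $W\subset M$. Let $M_S$ be the exterior of the $T_\p$ with $\p\in S$. We require, for every $S\supset S_N$, that the $G$-bundles on $M_S$ with trivial holonomy along $W$ correspond to the Galois representations in $G$ unramified outside $S$. The correspondence must respect boundary values and Chern--Simons invariants, naturally in $G\in\cC$ and in $c$. We require the same of $T_\p$ and $V_\p$. The model is {\em strict} if $W$ misses all these $M_S$ and every $G$-bundle on $\partial T_\p$ comes from a representation of the Galois group of $k_\p$. Definition 2.2.1 gives the precise form.

\hd{Theorem 0.2.}{\em Let $k$ be a number field containing $\mu_N$.

{\rm (1)} $k$ has a link model if and only if $\mu_{2Ne}\subset k$.

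\noindent Suppose that $\mu_{2Ne}\subset k$.

{\rm (2)} $k$ has a strict link model if and only if $N$ is a power of a prime $p$. In such a model $T_\p$ has genus $1+[k_\p:\Q_p]/2$ for $\p\mid p$.

{\rm (3)} $k$ has a link model with $M=S^3$ if and only if $k$ has no non-trivial unramified Galois extension with group in $\cC$. When $N$ is a prime power, this model can also be taken strict.}

\hd{Theorem 0.3.}{\em In a link model, for all $G\in\cC$ and $c\in Z^3(G,\ZN)$,
$$Z_{\X_S}=Z_{M_S,W}\quad(S\supset S_N),\qquad Z_{V_\p}=Z_{T_\p,W},\qquad Z(\X_k)=Z_{M,W}.$$
The right sides are topological partition functions with Wilson loops along $W$. Consequently $Z_{\X_S}$ satisfies the gluing formula along every closed oriented surface in $M_S\setminus W$ {\rm (Theorem 4.2.2)}.}
\medskip

For example, let $p$ be $2$ or a regular prime, let $N$ and $e$ be powers of $p$, and let $k=\Q(\mu_{2Ne})$. The class number of $k$ is prime to $p$ ([Wa; Chapter 10]). So the primes of $k$ not dividing $p$ form a link in $S^3$, outside one handlebody of genus $1+[k:\Q]/2$, and $Z_{\X_S}$ is the ordinary partition function of $M_S$. For $N=e=2$ this applies to $\Q(\mu_8)$, whereas $\Q(\mu_4)$ has no link model.

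Formula (0.1) needs only $\mu_N\subset k$. By (1), the extra roots of unity cannot be avoided in our stronger statement. This sharpness concerns the class $\cC$ as a whole; we do not determine the least hypothesis for a single pair $(G,c)$. The models depend on choices and on $\cC$.

The proof has an arithmetic step and a topological step. We first show that the mod $N$ fundamental class of $\X_S$, pushed to the largest quotient in $\cC$ of its fundamental group, is integral for all $S$ exactly when $\mu_{2Ne}\subset k$. The obstruction is a relative form of the lifting invariants used in [Wo] and [Li]. We then realize the integral classes by manifolds, and insert the knots one at a time without changing the manifold already built.

The closest precedents for the second step concern closed manifolds. Turaev ([T]) and Sawin and Wood ([SW1]) characterized the nilpotent and the finite quotients of $3$-manifold groups by duality with respect to a fundamental class. We borrow from them the use of duality to exclude non-split extensions. Cochran, Gerges and Orr ([CGO]) related bordism over a group to surgery. Arithmetic and topological fundamental classes also appear side by side in the statistical work [SW2].

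Section 1 contains lemmas on finite groups and surgery. In Section 2 we define link models and carry out the arithmetic step. Section 3 completes the proof of Theorem 0.2, and Section 4 proves Theorem 0.3.

\medskip\noindent
{\em Notation.} Unless we say otherwise, $S$ and $S'$ are finite sets of finite primes containing $S_N$. Maps on profinite groups are continuous. Pull-backs of cochains and push-forwards of chains along evident homomorphisms are not written. We fix a generator $\zeta_N$ of $\mu_N$ and identify $\ZN$ with $\mu_N$ and with $\frac1N\Z/\Z$. For $p\mid N$ we regard $\Fp$ as a subgroup of $\ZN$. Dimensions are over $\Fp$, and $A^*=\Hom(A,\Fp)$. Manifolds are compact, smooth and oriented.

\sect{1. Preliminaries on finite groups and surgery}

Nothing in this section involves number fields.

\hd{1.1. Groups of level $e$.}The class $\cC$ is closed under subgroups, quotients and finite products. It contains $\Z/e\Z$, and its members have exponent dividing $e$.

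Let $\Gamma$ be a discrete or profinite group with finitely many (open) subgroups of each index. Then $\Gamma$ has a largest quotient $\Gamma^\cC$ in $\cC$. Indeed, let $U$ be the intersection of the subgroups of index at most $\nu!$. In any quotient lying in $\cC$, the image of $U$ centralizes all chief factors, so it is nilpotent of level $e$. Its order is bounded, because each $\Hom(U,\Fp)$ is finite. For a normal subgroup $K$, the group $(\Gamma/K)^\cC$ is the quotient of $\Gamma^\cC$ by the image of $K$.

Let $Q\in\cC$, let $P$ be a Sylow $p$-subgroup, and let $I\subset\Fp[P]$ be the augmentation ideal. A simple $\Fp[Q]$-module $A$ is {\em admissible} if $\#A\leq\nu$ and $I^{v_p(e)}A=0$. This forces $p\mid e$.

\hd{Lemma 1.1.1.}(1) {\em If $A$ is admissible, then $A^*$ is admissible and $A\rtimes Q\in\cC$.}\\
(2) {\em If an extension of $Q$ by a simple module $A$ lies in $\cC$, then $A$ is admissible.}

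\pf (1) The ideal $I$ is stable under $g\mapsto g^{-1}$, which gives the first claim. Since $g-1\in I^i$ for $g\in P_i$, the groups $I^{i-1}A\rtimes P_i$ form a central series of $A\rtimes P$ with elementary abelian factors. This gives the second.\\
(2) If $P'$ is the preimage of $P$ in the extension, then $I^iA\subset P'_{i+1}$. \epf

The next lemma is standard; compare [Ga] and [Lu].

\hd{Lemma 1.1.2.}{\em Let $R$ be a normal subgroup of a finite group $\Gamma$, and let $r\geq1$.}\\
(1) {\em If $\dim\Hom_\Gamma(R,A)\leq r\dim A$ for every simple $\Gamma/R$-module $A$, then $R$ is normally generated by $r$ elements.}\\
(2) {\em Suppose that $R$ is normally generated by $r$ elements, and let $\overline R$ be its image in a quotient of $\Gamma$. Then every $r$-tuple of normal generators of $\overline R$ lifts to an $r$-tuple of normal generators of $R$.}

\pf (1) Consider the normal subgroups of $\Gamma$ that are maximal among those properly contained in $R$. A subset of $R$ normally generates $R$ if it lies in none of them, so we may divide by their intersection. Then $R$ is a product of non-abelian minimal normal subgroups and of isotypic modules $A^j$, and each of the maximal subgroups contains all these factors but one. It therefore suffices to generate each factor. A non-abelian factor needs one element. For $D=\mathrm{End}_\Gamma(A)$, the module $A^{\dim_DA}$ is cyclic, and the hypothesis says that $j\leq r\dim_DA$.\\
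(2) Let $R'\subset R$ be normal in $\Gamma$ and map onto $\overline R$. The number of lifts of a normally generating tuple to $R'$ does not depend on the tuple. By induction on $\#R'$, neither does the number of lifts with normal closure exactly $R'$. For $R'=R$ this number is non-zero for some tuple, hence for all. \epf

\hd{1.2. Relative cochains.}A {\em system} is a group $\Gamma$ with finitely many homomorphisms $\Gamma_v\to\Gamma$. For a $\Gamma$-module $A$, let $H^i_c(\Gamma,A)$ be the cohomology of
$$\begin{array}{c}C^i_c(\Gamma,A)=C^i(\Gamma,A)\oplus\bigoplus_vC^{i-1}(\Gamma_v,A),\\[3pt]
d(a,(b_v))=(da,(a|_{\Gamma_v}-db_v)).\end{array}\leqno{(1.2.1)}$$
There is a natural cup product $H^i_c\times H^j\to H^{i+j}_c$. For a trivial module $A$, a class in $H^2_c(\Gamma,A)$ is given by a central extension $E$ of $\Gamma$ by $A$ with lifts $s_v:\Gamma_v\to E$. It vanishes if and only if some homomorphism $E\to A$ is the identity on $A$ and kills every $s_v(\Gamma_v)$.

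Put $m=e$ if $e$ is odd and $m=2e$ if $e$ is even.

\hd{Lemma 1.2.2.}{\em If all groups of a system $(Q,(Q_v))$ have level $e$, then $m$ annihilates $H^2_c(Q,\QZ)$.}

\pf Let $(E,(s_v))$ represent a class. Since $Q_v$ has exponent dividing $e$, it suffices to find a homomorphism $E\to\QZ$ that is multiplication by $m$ on $\QZ$ and kills every $x$ with $x^e=1$.

Let $p\mid e$ and $n=v_p(e)$, and let $P\subset E$ be the preimage of a Sylow $p$-subgroup. Put $D_i=[P_i,P]$. Then $D_{n+1}=1$, because $P_{n+1}$ is central. Since $D_i\subset P_{i+1}$, the group $D_i/D_{i+1}$ is central in $P/D_{i+1}$. It is killed by $p$, because $[x,y]^p\equiv[x^p,y]\equiv1$ for $x\in P_i$. For $j\geq2$, the $j$-th term $\gamma_j$ of the lower central series of $P$ lies in $D_{j-1}$. So $\gamma_j$ is killed by $p^{n+2-j}$ for $j\leq n+2$, and is trivial for larger $j$. The Hall--Petrescu formula gives
$$x^my^m=(xy)^m\prod_{j=2}^m c_j^{\binom mj},\qquad c_j\in\gamma_j.$$
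We have $v_p\binom mj\geq v_p(m)-v_p(j)\geq n+2-j$, since $v_p(j)\leq j-2$ for odd $p$ and $v_2(j)\leq j-1$. Hence $x\mapsto x^m$ is a homomorphism $P\to\QZ$.

Compose it with the transfer $E\to P^{\rm ab}$. The result is multiplication by $m[E:P]$ on $\QZ$. It kills $x$ whenever $x^e=1$, because the transfer of $x$ is a product of conjugates of powers of $x$, each lying in $P$. The indices $[E:P]$ for $p\mid e$ have no common factor, so an integral combination of these homomorphisms is the one we need. \epf

\hd{1.3. Surgery over a finite group.}Let $BQ$ be the realization of the nerve of a finite group $Q$. We consider connected $3$-manifolds $Y$ with maps $f:Y\to BQ$, taken up to homotopy relative to $\partial Y$. A {\em surgery} on $(Y,f)$ is an integral surgery along a knot in the interior whose image is null-homotopic. As $BQ$ is aspherical, $f$ extends over the trace of the surgery, and the map on the new manifold is unique up to homotopy. A surgery preserves the image of $\pi_1(Y)$ and can be undone by a surgery. Recall that the oriented bordism group $\Omega_i(BQ)$ equals $H_i(Q,\Z)$ for $i\leq3$.

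For closed manifolds the following lemma is in [CGO].

\hd{Lemma 1.3.1.}{\em Let $(Y_0,f_0)$ and $(Y_1,f_1)$ have the same boundary and the same boundary map, with both $f_i$ surjective on $\pi_1$. If $Y_0\cup(-Y_1)$ represents $0$ in $H_3(Q,\Z)$, then they are related by a sequence of surgeries.}

\pf There is a connected bordism over $BQ$, relative to the boundary, from $Y_0$ to $Y_1$. Build it from handles of indices $1,2,3$, in this order. Let $Y_0'$ and $Y_1'$ be the levels just before and just after the $2$-handles; they are related by surgeries. In $Y_0'$ choose for each $1$-handle a knot passing once over it and over no other. Since $f_0$ is surjective on $\pi_1$, we may take these knots to have null-homotopic images. Attaching $2$-handles along them cancels the $1$-handles, so surgeries turn $Y_0'$ into $(Y_0,f_0)$. The same argument, upside down, applies to $Y_1'$. \epf

\hd{Lemma 1.3.2.}{\em Let $Y'\subset Y$ be the exterior of finitely many disjoint handlebodies in the interior of $Y$, and let $K=\Ker(\pi_1(Y')\to\pi_1(Y))$.}\\
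(1) {\em A link in $Y'$ with components representing $w_1,\dots,w_r\in\pi_1(Y')$ is isotopic in $Y$ to a link in $Y'$ representing $w_1x_1,\dots,w_rx_r$, for any given $x_i\in K$.}\\
(2) {\em Let $f':Y'\to BQ$ be surjective on $\pi_1$, and let $f:Y\to B(Q/f'_*K)$ extend the induced map. Then every sequence of surgeries on $(Y,f)$ can, after isotopies, be performed as a sequence of surgeries on $(Y',f')$.}

\pf (1) Write $x_i$ as a product of conjugates of meridians and their inverses. Push fingers of the link along disjoint arcs representing the conjugating elements, and then across disjoint meridian discs.\\
(2) Push the first surgery curve off the handlebodies. Its image in $Q$ lies in $f'_*K$, so by (1) an isotopy in $Y$ makes this image trivial. Perform the surgery in $Y'$, with the transported framing. The hypotheses persist, and we continue with the next curve. \epf

\sect{2. Classical theory}

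We put the arithmetic and topological Chern--Simons functionals in a common form, define link models, and decide when the arithmetic functionals come from integral chains.

\hd{2.1. Chern--Simons functionals.}Let $\Pi_\p$ be the absolute Galois group of $k_\p$ and $\tilde\Pi_\p\simeq\hat\Z$ its unramified quotient. Let $\Pi_S$ be the Galois group of the maximal extension of $k$ unramified at all finite and infinite primes outside $S$. Having fixed embeddings $\overline k\subset\overline k_\p$, we view $\X_S$ as the system $(\Pi_S,(\Pi_\p)_{\p\in S})$ and $V_\p$ as the system $(\tilde\Pi_\p,\Pi_\p)$. Local class field theory gives $\inv_\p:H^2(\Pi_\p,\ZN)\simeq\ZN$. On $\Pi_S$ and on $\tilde\Pi_\p$, every $3$-cocycle $a$ with values in $\ZN$ is a coboundary $d\beta$, and
$$\tr(a,(b_\p))=\sum_\p\inv_\p(\beta|_{\Pi_\p}-b_\p)\leqno{(2.1.1)}$$
does not depend on $\beta$ ([HKM; Lemmas 2.2.5, 2.2.12, 5.1.1]). This defines the {\em trace} on $H^3_c(-,\ZN)$.

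Let $Y$ be a connected $3$-manifold whose boundary components $\Sigma_v$ have positive genus. Paths joining the base points make $(\pi_1(Y),(\pi_1(\Sigma_v)))$ a system. Evaluation on fundamental classes gives $\inv_v=\int_{\Sigma_v}$ and a trace $\tr(a,(b_v))=\int_Ya-\sum_v\int_{\Sigma_v}b_v$.

Now let $Y$ stand for any one of these systems $(\Gamma,(\Gamma_v))$. In all cases $H^3(\Gamma_v,\ZN)=0$. A {\em marking} of $\Gamma_v$ is a homomorphism $I_v:C^2(\Gamma_v,\ZN)\to\ZN$ that equals $\inv_v$ on cocycles. Markings exist because $\ZN$ is self-injective. For $a\in Z^3(\Gamma,\ZN)$ choose $b_v$ with $db_v=a|_{\Gamma_v}$, and put
$$J_Y(a)=\tr(a,(b_v))+\sum_vI_v(b_v).\leqno{(2.1.2)}$$
This is independent of the $b_v$, and $J_Y(d\beta)=\sum_vI_v(\beta)$.

Given $G$ and $c$, the fibre of the prequantization bundle over $\rho_v:\Gamma_v\to G$ is $d^{-1}(c\circ\rho_v)/B^2(\Gamma_v,\ZN)$. It has exactly one element killed by $I_v$, so a marking gives a section for all $(G,c)$ at once. With respect to this section, the Chern--Simons $1$-cocycle and functional of [HKM; Section 2] are
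$$\lambda_v(g,\rho_v)=I_v(h_g\circ\rho_v),\qquad CS_Y(\rho)=J_Y(c\circ\rho).\leqno{(2.1.3)}$$
Here $h_g$ is the $2$-cochain of [HKM; (2.1.5)], which depends only on $c$ and $g$. For a manifold, (2.1.3) gives the objects of [DW] and [FQ] for the cocycle $\zeta_N^{\,c}$. Indeed, when the $I_v$ are evaluations on fundamental cycles, $CS_Y(\rho)$ is the value of $c\circ\rho$ on a fundamental chain bounding them.

The decomposition formula of [HKM; Theorem 5.2.1] says that, for $S\subset S'$ and $a\in Z^3(\Pi_S,\ZN)$,
$$J_{\X_S}(a)=J_{\X_{S'}}(a)-\sum_{\q\in S'\setminus S}J_{V_\q}(a).\leqno{(2.1.4)}$$
In this form it follows at once on writing $a=d\beta$.

\hd{2.2. Link models.}Put $Q_S=\Pi_S^\cC$, $Q_\p=\Pi_\p^\cC$ and $\tilde Q_\p=\tilde\Pi_\p^\cC\simeq\Z/e\Z$. These exist by 1.1 and, for $\Pi_S$, by Hermite's theorem. They form systems $(Q_S,(Q_\p))$ and $(\tilde Q_\p,Q_\p)$, on which the arithmetic $\tr$ and $J$ are defined by inflation. For $S\subset S'$, the kernel of $Q_{S'}\to Q_S$ is normally generated by the images of the inertia groups $\Ker(Q_\q\to\tilde Q_\q)$, $\q\in S'\setminus S$.

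\hd{Definition 2.2.1.}A {\em link model} of $k$ consists of the following data:
\begin{itemize}
\item a closed connected $3$-manifold $M$ and pairwise disjoint handlebodies $T_\p\subset M$, one for each finite prime, which are solid tori for $\p\nmid N$;
\item a finite link $W$, disjoint from all $\Sigma_\p=\partial T_\p$ and from $T_\p$ for $\p\nmid N$;
\item surjections $\varphi_\p:\pi_1(\Sigma_\p)\to Q_\p$, inducing $\pi_1(\Sigma_\p)^\cC\simeq Q_\p$ for $\p\nmid N$;
\item markings of $\Pi_\p$ and of $\pi_1(\Sigma_\p)$ that agree on $C^2(Q_\p,\ZN)$.
\end{itemize}
We orient $T_\p$ oppositely to $M$, so that $\partial M_S=\bigsqcup_{\p\in S}\Sigma_\p$. Let $(Y,X,Q)$ be $(M_S,\X_S,Q_S)$ or $(T_\p,V_\p,\tilde Q_\p)$. We require that, for suitable paths, the $\varphi_\p$ extend to a morphism of systems $\varphi:\pi_1(Y)\to Q$ such that

(i) $\varphi$ induces an isomorphism $\bigl(\pi_1(Y)/\langle\!\langle W\cap Y\rangle\!\rangle\bigr)^\cC\simeq Q$;

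(ii) $J_Y=J_X$ on $Z^3(Q,\ZN)$.

\noindent Here $\langle\!\langle\ \rangle\!\rangle$ is the normal closure of the components. The maps $\varphi$ must be compatible, up to conjugation, with the inclusions $M_{S'}\subset M_S$. The model is {\em strict} if $W\cap M_{S_N}=\emptyset$ and $\pi_1(\Sigma_\p)^\cC\simeq Q_\p$ for all $\p$.

\hd{2.3. Integrality of the trace.}Let $\delta$ be the connecting homomorphism for $0\to\ZN\to\QZ\stackrel{N}{\to}\QZ\to0$. We say that the trace of $\X_S$ is {\em integral} if it vanishes on
$$\delta H^2_c(Q_S,\QZ)=\Ker\bigl(H^3_c(Q_S,\ZN)\to H^3_c(Q_S,\QZ)\bigr).$$

\hd{Theorem 2.3.1.}{\em The trace of $\X_S$ is integral for every $S$ if and only if $\mu_{2Ne}\subset k$.}

\pf The condition $\mu_{2Ne}\subset k$ is equivalent to $\mu_{Nm}\subset k$. Suppose that it holds, and choose a generator of $\mu_{Nm}$ whose $m$-th power is $\zeta_N$. Since $Nm$ and $N$ have the same prime divisors, (2.1.1) also defines a trace modulo $Nm$. The two traces are compatible with the inclusion $i:\ZN\to\Z/Nm\Z$. If $\delta'$ is the connecting homomorphism for $Nm$, then $i_*\delta\xi=\delta'(m\xi)$. This vanishes for $\xi\in H^2_c(Q_S,\QZ)$ by Lemma 1.2.2. Hence $\tr(\delta\xi)=0$.

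Conversely, suppose that all the traces are integral. Let $\xi=(E,(s_\p))$ be a class in $H^2_c(Q_S,\QZ)$ such that $\Pi_S\to Q_S$ lifts to $\tilde\rho:\Pi_S\to E$. On $\Pi_\p$, the lifts $\tilde\rho$ and $s_\p$ differ by a character $\psi_\p$, which we also view as a character of $k_\p^\times$. Up to sign, $\xi$ inflates to the class of $(0,(\psi_\p))$. Moreover $\inv_\p(\delta\psi_\p)=\psi_\p(\zeta_N)$ up to a universal sign ([Se; Chapitre XIV, \S1]). Thus
$$\sum_{\p\in S}\psi_\p(\zeta_N)=\pm\tr(\delta\xi)=0.\leqno{(2.3.2)}$$

First take $E$ split, with $\psi_\q$ an arbitrary character of order dividing $e$ at one prime $\q\in S$, and $\psi_\p=0$ elsewhere. By (2.3.2), $\zeta_N$ is an $e$-th power in $k_\q$. Every prime factor of $e$ divides $N$, so an $e$-th root of $\zeta_N$ has order $Ne$. As $\q$ is arbitrary, every prime splits in $k(\mu_{Ne})$, and so $\mu_{Ne}\subset k$. This finishes the proof when $e$ is odd.

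Let $e$, and hence $N$, be even. Choose $\zeta\in k$ with $\zeta^e=\zeta_N$, and suppose that $\zeta$ is not a square in $k$. Take $\q\nmid N$ such that $\zeta$ is not a square in $k_\q$. Choose $t\in N^j\q^{-1}\setminus\mathcal{O}_k$, with $j$ so large that $1-t$ is an $e$-th power at all primes dividing $N$. Let $\chi_1,\chi_2$ be the Kummer characters of $t$ and $1-t$ with values in $\Z/e\Z$. They behave locally as follows.
\begin{itemize}
\item If $\p\mid N$, or if $t$ or $1-t$ has positive valuation at $\p$, then one of $\chi_1,\chi_2$ is trivial on $\Pi_\p$.
\item At $\q$, both $t$ and $1-t$ have valuation $-1$. Their ratio $-(1-t^{-1})$ is an $e$-th power, since $\mu_{2e}\subset k$. So $\chi_1=\chi_2$ on $\Pi_\q$.
\item At all other primes both characters are unramified.
\end{itemize}
In particular, $(\chi_1,\chi_2)$ has cyclic image on every $\Pi_\p$.

By the Steinberg relation, $\chi_1\cup\chi_2=0$. So $(\chi_1,\chi_2)$ lifts to the group of unitriangular $3\times3$ matrices over $\Z/e\Z$. Take $S$ so large that the lift factors through $\Pi_S$. Push this central extension of $(\Z/e\Z)^2$ out along $\Z/e\Z\subset\QZ$ and pull it back to $Q_S$. We get an extension $E$ with a lift $\tilde\rho$. Lifts $s_\p$ exist, because a central extension of a cyclic group by $\QZ$ splits.

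Let $\gamma_\p\in\Pi_\p$ correspond to $\zeta$ under local reciprocity. Since $s_\p(\gamma_\p)^e=1$, we have in $\QZ$
$$\psi_\p(\zeta_N)=e\,\psi_\p(\gamma_\p)=\tilde\rho(\gamma_\p)^e=\frac1e\binom e2\chi_1(\gamma_\p)\chi_2(\gamma_\p)=\frac12\chi_1(\gamma_\p)\chi_2(\gamma_\p).$$
As $\zeta$ is a unit, this is $0$ for $\p\neq\q$. The parity of $\chi_1(\gamma_\q)=\chi_2(\gamma_\q)$ is given by the quadratic Hilbert symbol $(t,\zeta)_\q=-1$. So the sum in (2.3.2) is $1/2$, a contradiction. Hence $\zeta$ is a square and $\mu_{2Ne}\subset k$. \epf

\hd{Corollary 2.3.3.}{\em Suppose that for every $S$ there are a $3$-manifold $Y$ and a morphism of systems $\pi_1(Y)\to Q_S$ under which the traces of $Y$ and $\X_S$ agree. Then $\mu_{2Ne}\subset k$. In particular, this holds if $k$ has a link model.}

\pf The trace of a manifold extends to cohomology with coefficients in $\QZ$, so it kills the image of $\delta$. In a link model the traces agree by (2.1.2). \epf

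\hd{Remark 2.3.4.}A relative $3$-cocycle on $Q_S$ is a cocycle $c$ for the gauge group $Q_S$, trivialized on the $Q_\p$. Its trace is the Chern--Simons invariant of the tautological representation, measured against these trivializations. Thus Corollary 2.3.3 excludes comparisons that are natural in $(G,c)$, even if the manifold may vary with $S$.
\medskip

Write $C_i(\Gamma)$ for bar chains with coefficients in $\hat\Z$. For finite $\Gamma$ and $i>0$ they compute $H_i(\Gamma,\Z)$. Fix markings $I_\p$ of all the $\Pi_\p$.

\hd{Proposition 2.3.5.}{\em Suppose that $\mu_{2Ne}\subset k$. There are chains $z_\p\in C_2(Q_\p)$, $y_\p\in C_3(\tilde Q_\p)$ and $y_S\in C_3(Q_S)$, for all $\p$ and $S$, such that}\\
(1) {\em $\partial z_\p=0$, $\partial y_\p=z_\p$ and $\partial y_S=\sum_{\p\in S}z_\p$;}\\
(2) {\em evaluation on $z_\p$ is $I_\p$ on $2$-cochains modulo $N$, and evaluation on $y_\p$ and $y_S$ is $J_{V_\p}$ and $J_{\X_S}$ on $3$-cocycles modulo $N$;}\\
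(3) {\em $y_S=y_{S'}-\sum_{\q\in S'\setminus S}y_\q$ in $C_3(Q_S)$ for $S\subset S'$.}

\pf For fixed $S$, the tuples $(y_S,(y_\p,z_\p)_{\p\in S})$ satisfying (1) and (2) form a compact set. By (2.1.4), the formula in (3) makes these sets an inverse system. It suffices to show that each is non-empty.

Extend $J_{\X_S}$ and $J_{V_\p}$ linearly to all $3$-cochains on $Q_S$ and $\tilde Q_\p$. These functionals and the $I_\p$ are evaluations on chains $\overline y_S,\overline y_\p,\overline z_\p$ modulo $N$. The chains satisfy (1), because $I_\p$ kills coboundaries and $J(d\beta)=\sum I_\p(\beta)$. So $(\overline y_S,(\overline z_\p))$ is a cycle modulo $N$ in the chain complex dual to (1.2.1), and its class is the trace. By Theorem 2.3.1 and Pontryagin duality, this class is the reduction of a class over $\hat\Z$. After adding a boundary, we get a cycle $(y_S,(z_\p))$ that reduces to $(\overline y_S,(\overline z_\p))$.

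Finally, let $y'$ be any lift of $\overline y_\p$. Then $\partial y'-z_\p=Nu$ for a $2$-cycle $u$ on the cyclic group $\tilde Q_\p$. As $H_2(\tilde Q_\p,\Z)=0$, we can write $u=\partial u'$, and we put $y_\p=y'-Nu'$. \epf

\sect{3. Construction of link models}

Throughout this section $\mu_{2Ne}\subset k$, and chains as in Proposition 2.3.5 are fixed. We realize them by manifolds. The field $k$ is totally imaginary, and we put $r_2=[k:\Q]/2$. For $p\mid N$ and a finite $\Fp[\Pi_S]$-module $A$, we use local Tate duality and the following global facts ([Mi; I.4.10, I.5.1, II.2.9, II.3.3]).

(D) Cup product and trace pair $H^1_c(\Pi_S,A^*)$ perfectly with $H^2(\Pi_S,A)$.

(E) $\sum_{i=0}^2(-1)^i\dim H^i(\Pi_S,A)=-r_2\dim A$.

(L) The image of $H^1(\Pi_S,\Fp)$ in $\bigoplus_{\p\in S}H^1(\Pi_\p,\Fp)$ is its own annihilator.

\hd{3.1. Surfaces and handlebodies.}We begin with the local pieces.

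\hd{Lemma 3.1.1.}{\em For each $\p$ there are a closed connected surface $\Sigma_\p$ and a surjection $\varphi_\p:\pi_1(\Sigma_\p)\to Q_\p$ sending $[\Sigma_\p]$ to $[z_\p]$. If $\p\nmid N$, we can take genus $1$. If $N$ is a power of $p$ and $\p\mid p$, we can take genus $1+[k_\p:\Q_p]/2$. In these two cases $\pi_1(\Sigma_\p)^\cC\simeq Q_\p$.}

\pf Every class in $H_2(Q_\p,\Z)$ is represented by a connected surface. Connected sums with null-homologous tori make the map surjective on $\pi_1$.

Let $\p\nmid N$. Then $Q_\p$ is a tame quotient of exponent dividing $e$, and $\mu_e\subset k_\p$. Hence $Q_\p\simeq(\Z/e\Z)^2$. By local duality, $z_\p$ pairs non-trivially with a cup product modulo each $p\mid e$. So $[z_\p]$ generates $H_2(Q_\p,\Z)=\bigwedge^2Q_\p$, and it is the exterior product of the two elements of a basis. This basis defines the torus.

Let $N$ be a power of $p$ and $\p\mid p$. Write $Q_\p=F/R$, where $F$ is a free pro-$p$ group of rank $\dim H^1(\Pi_\p,\Fp)=2+[k_\p:\Q_p]$. By Hopf's formula, $[z_\p]$ is represented by some $w\in R\cap[F,F]$. The image of $w$ in $\bigwedge^2F^{\rm ab}$ reduces modulo $p$, up to sign, to the cup product form, so it is unimodular. Hence there is a basis with $w\equiv\prod[x_i,x'_i]$ modulo $\gamma_3(F)$.

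We now approximate as in [La]. Every element of $\gamma_{j+1}(F)$ is congruent modulo $\gamma_{j+2}(F)$ to $\prod[u_i,x'_i][x_i,u'_i]$ with $u_i,u'_i\in\gamma_j(F)$. For $j\geq2$, replacing $x_i,x'_i$ by $x_iu_i,x'_iu'_i$ therefore improves a congruence modulo $\gamma_{j+1}(F)$ to one modulo $\gamma_{j+2}(F)$. In the limit we get a basis with $w=\prod[x_i,x'_i]$, and it defines $\varphi_\p$.

This map is an isomorphism on $H^1(-,\Fp)$. If $\pi_1(\Sigma_\p)^\cC\to Q_\p$ were not injective, it would factor through a non-split central extension $E\in\cC$ of $Q_\p$ by $\Fp$. The class of $E$ would vanish on $z_\p$, hence on $\Pi_\p$. Then $\Pi_\p\to Q_\p$ would lift to $E$. As $E\in\cC$, the lift would factor through $Q_\p$ and split $E$, a contradiction. \epf

Let $g_\p$ be the genus of $\Sigma_\p$. The surjection $\pi_1(\Sigma_\p)\to\tilde Q_\p$ lifts to a surjection onto $\Z$. So there is a standard system of simple closed curves $a_1,b_1,\dots,a_{g_\p},b_{g_\p}$ such that $b_1$ maps to a generator of $\tilde Q_\p$ and all the others map to $0$. Let $T_\p$ be the handlebody with boundary $\Sigma_\p$ and meridians $a_i$. Let $W_\p\subset T_\p$ consist of $b_2,\dots,b_{g_\p}$, pushed into the interior. Then $(T_\p,W_\p)$ satisfies (i) of Definition 2.2.1. For $\p\nmid N$ the link $W_\p$ is empty, and the meridian maps to a generator of the inertia subgroup of $Q_\p$.

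\hd{Lemma 3.1.2.}{\em Suppose that $k$ has no non-trivial unramified Galois extension with group in $\cC$. Then we can arrange that the meridians of the $T_\p$, $\p\mid N$, normally generate $Q_{S_N}$. If $N$ is a prime power, this needs no change of $\Sigma_\p$ or $\varphi_\p$.}

\pf By hypothesis, the inertia groups normally generate $Q_{S_N}$. If $N$ is not a prime power, add to $\Sigma_\p$ one handle for each $x$ in the inertia subgroup of $Q_\p$, with $a_i\mapsto x$ and $b_i\mapsto1$.

Let $N$ be a power of $p$. By (L), the kernel $\Lambda$ of $\bigoplus_{\p\mid p}H_1(\Sigma_\p,\Fp)\to H_1(Q_{S_N},\Fp)$ is Lagrangian for the intersection form. Let $U$ be the span of the curves $a_1$ on all these surfaces. Then $U^\perp$ is the sum of the images of inertia, so $U^\perp+\Lambda$ is the whole space. Hence $U\cap\Lambda=0$.

Take the remaining pairs $(a_i,b_i)$ one at a time. The isotropic space $\Lambda$ cannot meet both $a_i+U$ and $b_i+U$. Replacing $(a_i,b_i)$ by $(b_i,a_i^{-1})$ if necessary, we can adjoin $a_i$ to $U$ and keep $U\cap\Lambda=0$. At the end the meridians span a complement of $\Lambda$. They therefore span $H_1(Q_{S_N},\Fp)$, and normally generate the $p$-group $Q_{S_N}$. \epf

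We make the choices of Lemma 3.1.2 whenever it applies. Since $\varphi_\p$ is surjective on chains, there is a cycle $\tilde z_\p\in C_2(\pi_1(\Sigma_\p))$ that represents $[\Sigma_\p]$ and maps to $z_\p$. Fix a based homotopy equivalence $j_\p:\Sigma_\p\to B\pi_1(\Sigma_\p)$ inducing the identity on $\pi_1$, and regard bar chains as singular chains.

Let $Y$ be a connected $3$-manifold whose boundary is a non-empty union of the $\Sigma_\p$. Let $f$ be a map from $Y$ to $BQ_S$ or $B\tilde Q_\p$ that is induced on the boundary by the $j_\p$ and $\varphi_\p$. Attach to $Y$ the mapping cylinders of the $j_\p$; the map $f$ extends canonically over them. The resulting space carries a singular $\hat\Z$-chain $s$ with $\partial s=\sum\tilde z_\p$. It is unique modulo boundaries, since $H_3(Y)=0$. We put $y(Y,f)=f_*s$, taken modulo boundaries. This invariant is additive under gluing and unchanged by surgeries.

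The boundary map extends to $f_\p:T_\p\to B\tilde Q_\p$, and $y(T_\p,f_\p)-y_\p$ is a cycle. The map $Q_\p\to\tilde Q_\p$ splits, because $Q_\p$ has exponent $e$. So this cycle is homologous to the image of a $3$-cycle on $Q_\p$. Lift the latter to $u\in C_3(\pi_1(\Sigma_\p))$ and replace $\tilde z_\p$ by $\tilde z_\p-\partial u$. The new cycle still maps to $z_\p$, and now
$$y(T_\p,f_\p)=y_\p.\leqno{(3.1.3)}$$
We mark $\pi_1(\Sigma_\p)$ by evaluation on $\tilde z_\p$. This marking agrees with $I_\p$ on $C^2(Q_\p,\ZN)$, and by (3.1.3) the handlebody $T_\p$ satisfies (ii) of Definition 2.2.1.

\hd{3.2. Fillings.}An {\em $S$-filling} is a pair $(Y,f)$ as above such that $\partial Y=\bigsqcup_{\p\in S}\Sigma_\p$, the map $f:Y\to BQ_S$ is surjective on $\pi_1$, and $y(Y,f)=y_S$. Surgeries take $S$-fillings to $S$-fillings.

\hd{Lemma 3.2.1.}{\em $S$-fillings exist. For suitable paths, each gives a morphism of systems $\varphi:\pi_1(Y)\to Q_S$ satisfying {\rm (ii)} of Definition 2.2.1. In particular, the traces of $Y$ and $\X_S$ agree on $H^3_c(Q_S,\ZN)$.}

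\pf Since $\sum z_\p=\partial y_S$, the union of the $\Sigma_\p$ bounds a $3$-manifold over $BQ_S$. Its invariant differs from $y_S$ by a class in $H_3(Q_S,\Z)$, which we remove by adding a closed manifold. Connected sums, including sums with copies of $S^1\times S^2$, make the manifold connected and the map surjective on $\pi_1$.

By surjectivity we can choose the paths to have null-homotopic images. Then $\varphi=f_*$ is a morphism of systems, and $f$ is homotopic relative to $\partial Y$ to the classifying map followed by $B\varphi$. So $J_Y(a)$ is the value of $a$ on $y(Y,f)=y_S$, which is $J_{\X_S}(a)$. \epf

We next measure how far $\varphi$ is from an isomorphism. Put $\pi=\pi_1(Y)$ and $R(Y)=\Ker(\pi^\cC\to Q_S)$. For an admissible $Q_S$-module $A$, let $\epsilon(A)$ and $\epsilon_c(A)$ be the dimensions of the images of $H^1(Y,A)$ and $H^1(Y,\partial Y;A)$ in $\Hom_\pi(\Ker\,\varphi,A)$. Put
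$$\kappa=-\chi(Y)-r_2=\sum_{\p\mid N}(g_\p-1)-r_2.$$
This number does not depend on $S$. For $\p\mid p\mid N$, surjectivity of $\varphi_\p$ gives $2g_\p\geq2+[k_\p:\Q_p]$. So, if $N$ has $\omega$ prime divisors,
$$\kappa\geq(\omega-1)r_2.\leqno{(3.2.2)}$$
If $N$ is a prime power, our choice of surfaces gives $\kappa=0$.

\hd{Lemma 3.2.3.}{\em Let $(Y,f)$ be an $S$-filling.}\\
(1) {\em $\epsilon(A)=\epsilon_c(A^*)+\kappa\dim A$ for every admissible $A$.}\\
(2) {\em Suppose that $\epsilon(A)\leq r\dim A$ for every admissible $A$, where either $r\geq1$, or $r=0$ and $N$ is a prime power. Then $R(Y)$ is normally generated by $r$ elements.}

\pf (1) Since $A\rtimes Q_S\in\cC$, every $1$-cocycle of $\Pi_S$ in $A$ factors through $Q_S$, and likewise for $A^*$. So $Q_S$ and $\Pi_S$ have the same $H^1$ and $H^1_c$ with these coefficients. As $\varphi$ and the $\varphi_\p$ are surjective, these groups are the kernels of the maps defining $\epsilon$ and $\epsilon_c$. By Lefschetz duality and (D),
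$$\begin{array}{l}\epsilon(A)=\dim H^1(Y,A)-\dim H^1(\Pi_S,A),\\[3pt]
\epsilon_c(A^*)=\dim H^2(Y,A)-\dim H^2(\Pi_S,A).\end{array}$$
The groups $H^0$ agree and $H^3(Y,A)=0$. Comparing the Euler characteristic $\chi(Y)\dim A$ with (E) gives the formula.

(2) Let $A$ be a simple $Q_S$-module and let $0\neq\phi\in\Hom_\pi(R(Y),A)$. Then $E=\pi^\cC/\Ker\,\phi$ is an extension of $Q_S$ by $A$ lying in $\cC$, so $A$ is admissible. Its class $\alpha\in H^2(Q_S,A)$ vanishes on $\pi$. By Lemma 3.2.1, $\tr(\beta\cup\alpha)=0$ for all $\beta\in H^1_c(Q_S,A^*)=H^1_c(\Pi_S,A^*)$. By (D), $\alpha$ vanishes on $\Pi_S$. So $\Pi_S\to Q_S$ lifts to $E$, the lift factors through $Q_S$, and $\alpha=0$.

Therefore $\phi$ is the restriction of a class in $H^1(\pi^\cC,A)\subset H^1(Y,A)$. This shows that $\dim\Hom_\pi(R(Y),A)\leq\epsilon(A)$, and for $r\geq1$ we apply Lemma 1.1.2 (1). For $r=0$ we use that a non-trivial normal subgroup of a finite $p$-group has a non-zero invariant homomorphism to $\Fp$. \epf

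\hd{Lemma 3.2.4.}{\em A surgery on $(Y,f)$ along a knot $\gamma$ raises $\epsilon(A)$ by at most $\dim A$. It strictly lowers $\epsilon(A)$ if evaluation on $\gamma$ is surjective as a map $H^1(Y,\partial Y;A^*)\to A^*$ and non-zero as a map $H^1(Y,A)\to A$.}

\pf The change in $\epsilon(A)$ is the change in $\dim H^1(Y,A)$. There is an exact sequence
$$0\to H^1(Y,A)\to H^1(Y\setminus\gamma,A)\to A\to H^2(Y,A),$$
whose last map is dual to the first evaluation map. The group $H^1$ of the new manifold is the subspace of $H^1(Y\setminus\gamma,A)$ vanishing on the surgery longitude. This gives the first claim. Under the further hypotheses, $H^1(Y\setminus\gamma,A)=H^1(Y,A)$ and the subspace is proper. \epf

\hd{3.3. Adding a prime.}Let $r$ be an integer with $r=0$ if $N$ is a prime power, and $r\geq\kappa+2$ otherwise. A {\em good} $S$-filling is an $S$-filling $(Y,f)$ with $\epsilon(A)\leq r\dim A$ for all admissible $A$, together with an $r$-component link $W_0$ in the interior of $Y$ whose components normally generate $R(Y)$ in $\pi_1(Y)^\cC$.

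\hd{Proposition 3.3.1.}{\em Let $(Y,f,W_0)$ be a good $S$-filling, let $\q\notin S$, and put $S'=S\cup\{\q\}$. There are an embedding of $-T_\q$ in the interior of $Y\setminus W_0$, with exterior $Y'$, and a map $f'$ such that $(Y',f',W_0)$ is a good $S'$-filling. The map $Y\to BQ_S$ induced by $f'$ and $f_\q$ is homotopic to $f$ relative to $\partial Y$.}

\pf {\em Step 1: placing the knot.} Take any $S'$-filling and glue $-T_\q$ to it. By (3.1.3) and Proposition 2.3.5 (3), the result is an $S$-filling. By Lemma 1.3.1, surgeries turn it into $(Y,f)$. The meridian $\mu$ of $T_\q$ normally generates the kernel of $Q_{S'}\to Q_S$. So by Lemma 1.3.2 (2), the surgeries can be performed on the $S'$-filling. We obtain an embedding of $-T_\q$ in $Y$ whose exterior is an $S'$-filling $(Y',f')$ inducing $f$. Write $\pi',\varphi',\epsilon',\epsilon'_c$ for its invariants.

{\em Step 2: modules unramified at $\q$.} Let $A$ be an admissible $Q_{S'}$-module on which $\mu$ acts trivially. It is an admissible $Q_S$-module. By excision, every class in $H^1(Y',\partial Y';A^*)$ extends to a class in $H^1(Y,\partial Y;A^*)$. Hence $\epsilon'_c(A^*)\leq\epsilon_c(A^*)$, and Lemma 3.2.3 (1) gives
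$$\epsilon'(A)\leq\epsilon(A)\leq r\dim A.$$
This holds for every embedding with the properties in Step 1. If $N$ is a prime power, the only admissible module is $\Fp$, and Lemma 3.2.3 (2) ends the proof. From now on $r\geq\kappa+2$.

{\em Step 3: modules ramified at $\q$.} Let $\mathcal A$ be the finite set of isomorphism classes of admissible $Q_{S'}$-modules on which $\mu$ acts non-trivially. It is closed under duals. Call $A\in\mathcal A$ {\em large} if $\epsilon'(A)\geq(\kappa+1)\dim A$, or equivalently if $\epsilon'_c(A^*)\geq\dim A$. Put
$$K=\Ker(\pi'\to\pi_1(Y)),\qquad K_0=K\cap\Ker\,\varphi'.$$
For $A\in\mathcal A$, restriction $\Hom_{\pi'}(\Ker\,\varphi',A)\to\Hom_{\pi'}(K_0,A)$ is injective. Indeed, $[\mu,\Ker\,\varphi']\subset K_0$, so the image of a homomorphism killing $K_0$ is a submodule of $A$ fixed by $\mu$, and hence zero.

For each $A\in\mathcal A$, with $D=\mathrm{End}_{\pi'}(A)$, we choose homomorphisms $K_0\to A$ as follows. If $A^*$ is large, choose $\dim_DA$ of them that are $D$-independent and come from $H^1(Y',\partial Y';A)$. If $A$ is large and $A^*$ is not, choose a non-zero one coming from $H^1(Y',A)$. By independence, the product of all these homomorphisms maps $K_0$ onto the product of their simple targets. So there is $\gamma\in K_0$ whose values form a $D$-basis of $A$ in the first case, and whose value is non-zero in the second. This $\gamma$ satisfies both hypotheses of Lemma 3.2.4 for every large module.

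Apply Lemma 1.3.2 (1) to a small unknot. We find that $\gamma$ is represented by a knot in $Y'$ that bounds an embedded disc in $Y$. Perform surgery on it, with framing $1$ relative to the disc. This replaces a ball in $Y$ by a ball, so $(Y,f)$ is unchanged, and we get a new embedding with the properties in Step 1. The value $\epsilon'(A)$ has dropped for each module that was large, and it is less than $(\kappa+2)\dim A$ for all other $A\in\mathcal A$. After finitely many repetitions, $\epsilon'(A)\leq r\dim A$ for all $A\in\mathcal A$. By Step 2 and Lemma 3.2.3 (2), $R(Y')$ is normally generated by $r$ elements.

{\em Step 4: the link $W_0$.} After an isotopy, $T_\q$ misses $W_0$. The kernel of ${\pi'}^{\,\cC}\to\pi_1(Y)^\cC$ is the image of $K$, and it maps onto the kernel of $Q_{S'}\to Q_S$. So $R(Y')$ maps onto $R(Y)$. By Lemma 1.1.2 (2), the normal generators of $R(Y)$ given by $W_0$ lift to normal generators of $R(Y')$. By Lemma 1.3.2 (1), $W_0$ is isotopic in $Y$ to a link in $Y'$ representing these lifts. Extend this to an ambient isotopy of $Y$ fixing the boundary, and transport $T_\q$ and $f'$ by its inverse. Then $W_0$ itself normally generates $R(Y')$. \epf

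\hd{3.4. Proof of Theorem 0.2.}Necessity in (1) is Corollary 2.3.3. Assume now that $\mu_{2Ne}\subset k$.

{\em The initial filling.} Take an $S_N$-filling $Y$. Suppose first that Lemma 3.1.2 applies. The closed manifold obtained by gluing the $-T_\p$, $\p\mid N$, to $Y$ is related to $S^3$ by surgeries over the trivial group. By Lemma 1.3.2 (2) these can be performed on $Y$. So we may assume that the closed manifold is $S^3$. Then $H^1(Y,\partial Y;\Fp)\to H^1(Y,\Fp)$ factors through $H^1(S^3,\Fp)=0$. If $N$ is a power of $p$, we get $\epsilon(\Fp)=\epsilon_c(\Fp)=0$.

Suppose next that $N$ is a power of $p$ and that Lemma 3.1.2 does not apply. As long as $\epsilon_c(\Fp)=\epsilon(\Fp)>0$, some class in $H^1(Y,\partial Y;\Fp)$ is non-zero on some $\gamma\in\Ker\,\varphi$. Surgery along $\gamma$ lowers $\epsilon(\Fp)$ by Lemma 3.2.4. So again we may assume that $\epsilon(\Fp)=0$.

If $N$ is a prime power, put $r=0$. Otherwise choose $r\geq\kappa+2$ so large that $\epsilon(A)\leq r\dim A$ for all admissible $Q_{S_N}$-modules $A$. By Lemma 3.2.3 (2), there is a link $W_0$ making $Y$ a good $S_N$-filling. Put
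$$M=Y\cup\bigcup_{\p\mid N}(-T_\p),\qquad W=W_0\cup\bigcup_{\p\mid N}W_\p.$$

{\em The infinite link.} Enumerate the primes not dividing $N$ and apply Proposition 3.3.1 to each in turn. We get disjoint solid tori in $M$ such that $M_{S'}$ is a good $S'$-filling whenever $S'\setminus S_N$ is an initial segment. For such $S'$, condition (i) of Definition 2.2.1 holds by goodness, and (ii) holds by Lemma 3.2.1.

An arbitrary $S$ lies in such an $S'$. By (3.1.3) and Proposition 2.3.5 (3), $M_S$ is an $S$-filling, which gives (ii). Passing from $M_{S'}$ to $M_S$ kills the meridians at $S'\setminus S$, and passing from $Q_{S'}$ to $Q_S$ kills their images. This gives (i). The maps are compatible by the last assertion of Proposition 3.3.1. We have thus built a link model. It is strict when $N$ is a prime power, and $M=S^3$ when Lemma 3.1.2 applies.

{\em Necessity in {\rm (2)} and {\rm (3)}.} The proofs of (3.2.2) and Lemma 3.2.3 (1) use only that $\varphi$ and the $\varphi_\p$ are surjective. So they apply to $M_{S_N}$ in any link model. By condition (i), the number of components of $W\cap M_{S_N}$ is at least $\epsilon(\Fp)\geq(\omega-1)r_2$, for any $p\mid N$. Hence a strict model requires $\omega=1$. Its genera are determined by $2g_\p=\dim H^1(\Pi_\p,\Fp)$.

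In any link model, the meridians of $T_\p$ map into the inertia subgroup of $Q_\p$. So $\pi_1(M)$ maps onto the largest unramified quotient of $Q_{S_N}$. If $M=S^3$, this quotient is trivial. \epf

\hd{Remark 3.4.1.}For a single $S$, an unrestricted supply of Wilson loops could impose any relations one wishes. The content of Steps 3 and 4 is that one finite link serves for all $S$, although the number of generators of $Q_S$ is unbounded.

\sect{4. Quantum theory and gluing formulas}

We now prove Theorem 0.3. Fix a link model, a group $G\in\cC$ and a cocycle $c\in Z^3(G,\ZN)$. All prequantization bundles are trivialized by the markings of the model.

\hd{4.1. Comparison of partition functions.}Put $\cF_\p=\Hom(\Pi_\p,G)$ and $\cF_S=\prod_{\p\in S}\cF_\p$. The quantum space $\cH_S$ of [HKM; 3.1] consists of the functions $\theta:\cF_S\to\mathbb C$ with
$$\theta(\rho_S.g)=\zeta_N^{\sum_\p\lambda_\p(g,\rho_\p)}\theta(\rho_S)\qquad(g\in G),$$
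where $G$ acts by conjugation. Define $\cF_\Sigma$ and $\cH_\Sigma$ for a closed surface $\Sigma$ in the same way. For a connected $3$-manifold $Y\subset M$ whose boundary misses $W$, put
$$Z_{Y,W}(\varrho)=\frac1{\#G}\sum_\rho\zeta_N^{CS_Y(\rho)}\qquad(\varrho\in\cF_{\partial Y}).\leqno{(4.1.1)}$$
The sum runs over the $\rho:\pi_1(Y)\to G$ with boundary value $\varrho$ that kill the components of $W\cap Y$. This is the Dijkgraaf--Witten partition function with a Wilson loop on each such component, weighted by the regular character divided by $\#G$. The functions $Z_{\X_S}$ and $Z_{V_\p}$ of [HKM] are the same sums for the arithmetic systems, with no loops.

\hd{Theorem 4.1.2.}(1) {\em The maps $\varphi_\p$ embed $\cF_S$ in $\cF_{\partial M_S}$ and preserve the $\lambda_\p$. Extension by zero embeds $\cH_S$ in $\cH_{\partial M_S}$. For a strict model both embeddings are bijective.}\\
(2) {\em Under these embeddings, $Z_{\X_S}=Z_{M_S,W}$ and $Z_{V_\p}=Z_{T_\p,W}$. Moreover $Z(\X_k)=Z_{M,W}$.}

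\pf Since $G\in\cC$, we have $\cF_\p=\Hom(Q_\p,G)$. The cochain $h_g\circ\rho_\p$ in (2.1.3) comes from $Q_\p$, where the two markings agree. This proves (1).

Condition (i) of Definition 2.2.1 gives a bijection between the arithmetic and topological summation sets that preserves boundary values. By (ii) and (2.1.3), it preserves Chern--Simons invariants. This proves the first two equalities in (2).

By van Kampen's theorem, a homomorphism $\pi_1(M)\to G$ killing $W$ is one on $\pi_1(M_S)$ that kills $W\cap M_S$ and whose boundary values factor through the $\tilde Q_\p$. These correspond to the everywhere unramified Galois representations. We have $CS_M=CS_{M_S}-\sum_{\p\in S}CS_{T_\p}$, and the same relation holds for $CS_{\X_k}$ by [HKM; Theorem 5.2.1]. The last equality follows. \epf

\hd{4.2. Gluing along an arbitrary surface.}The functions above are equivariant for the diagonal action of $G$. In topological field theory, $G$ acts independently on each boundary component. If $Z$ is one of these functions, with $l$ boundary components, we therefore put
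$$\widehat Z(\varrho_1,\dots,\varrho_l)=\sum_{g_1,\dots,g_l\in G}\zeta_N^{-\sum_i\lambda_i(g_i,\varrho_i)}Z(\varrho_1.g_1,\dots,\varrho_l.g_l).\leqno{(4.2.1)}$$
For a manifold, this is the sum over bundles equipped with an isomorphism to the given bundle on the boundary, which is the partition function of [FQ; \S2]. For a disconnected manifold, $\widehat Z$ is the product over the components. Below we allow $S=\emptyset$, with $M_\emptyset=M$ and $\X_\emptyset=\X_k$.

\hd{Theorem 4.2.2}({\em Gluing formula}). {\em Let $\Sigma$ be a closed oriented surface with $l$ components in the interior of $M_S\setminus W$, and let $Y$ be $M_S$ cut open along $\Sigma$. Trivialize the prequantization bundles of the two copies of $\Sigma$ dually. Then, for $\rho_S\in\cF_S$,}
$$\widehat Z_{\X_S}(\rho_S)=\frac1{(\#G)^l}\sum_{\varrho\in\cF_\Sigma}\widehat Z_{Y,W}(\rho_S,\varrho,\varrho).$$

\pf By Theorem 4.1.2, the left side is $\widehat Z_{M_S,W}(\rho_S)$. Inserting a Wilson loop amounts to removing a solid torus and contracting with a fixed vector. So the assertion is the gluing law of [FQ; \S2], applied to the exterior of $W$ in $M_S$. \epf

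\hd{Remark 4.2.3.}Take $S=S_1$ and $\Sigma=\bigsqcup_{\p\in S_2}\Sigma_\p$. The pieces of $Y$ are $M_{S_1\sqcup S_2}$ and the $-T_\p$ with $\p\in S_2$. By Theorem 4.1.2, the formula is then (0.1), averaged as in (4.2.1). For other surfaces, such as one that divides the primes of $S$ into two groups, the pieces need not correspond to subschemes of $\X_k$.

\bigskip\noindent{\bf References}
{\small
\begin{flushleft}
{[BG]} O. Ben-Bassat, N. Gropper, Arithmetic field theory via pro-$p$ duality groups. arXiv:2504.19078.\\
{[CKKPY]} H.-J. Chung, D. Kim, M. Kim, J. Park, H. Yoo, Arithmetic Chern--Simons theory II. arXiv:1609.03012.\\
{[CGO]} T. Cochran, A. Gerges, K. Orr, Dehn surgery equivalence relations on three-manifolds. arXiv:math/9809163.\\
{[DW]} R. Dijkgraaf, E. Witten, Topological gauge theories and group cohomology. Commun. Math. Phys. {\bf 129} (1990), 393--429.\\
{[E]} J. Eichler, Duality for arithmetic Dijkgraaf--Witten theory. arXiv:2508.19214.\\
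{[FQ]} D. Freed, F. Quinn, Chern--Simons theory with finite gauge group. Commun. Math. Phys. {\bf 156} (1993), 435--472.\\
{[Ga]} W. Gasch\"utz, Zu einem von B. H. und H. Neumann gestellten Problem. Math. Nachr. {\bf 14} (1955), 249--252.\\
{[GUW]} N. Gropper, J. Ueki, Y. Wang, Rigidity and Galois theory of 3-manifolds branched over Chebotarev links. arXiv:2604.09469.\\
{[H]} H. Hirano, On mod 2 arithmetic Dijkgraaf--Witten invariants for certain real quadratic number fields. arXiv:1911.12964.\\
{[HKM]} H. Hirano, J. Kim, M. Morishita, On arithmetic Dijkgraaf--Witten theory. arXiv:2106.02308.\\
{[Ki]} M. Kim, Arithmetic Chern--Simons theory I. arXiv:1510.05818.\\
{[La]} J. Labute, Classification of Demushkin groups. Canad. J. Math. {\bf 19} (1967), 106--132.\\
{[LP]} J. Lee, J. Park, Arithmetic Chern--Simons theory with real places. arXiv:1905.13610.\\
{[Li]} Y. Liu, Non-abelian Cohen--Lenstra heuristics in the presence of roots of unity. Preprint, 2022.\\
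{[Lu]} A. Lubotzky, Pro-finite presentations. J. Algebra {\bf 242} (2001), 672--690.\\
{[Mc]} C. McMullen, Knots which behave like the prime numbers. Compos. Math. {\bf 149} (2013), 1235--1244.\\
{[Mi]} J. S. Milne, Arithmetic Duality Theorems. Academic Press, 1986.\\
{[Mo]} M. Morishita, Knots and Primes. Universitext, Springer, 2012.\\
{[NU]} H. Niibo, J. Ueki, Id\`elic class field theory for 3-manifolds and very admissible links. Trans. Amer. Math. Soc. {\bf 371} (2019), 8467--8488.\\
{[PP]} J. Park, J. Park, Arithmetic BF theory and the Cassels--Tate pairing. arXiv:2602.19621.\\
{[SW1]} W. Sawin, M. M. Wood, Finite quotients of 3-manifold groups. arXiv:2203.01140.\\
{[SW2]} W. Sawin, M. M. Wood, Distributions of unramified extensions of global fields. arXiv:2602.21032.\\
{[Se]} J.-P. Serre, Corps Locaux. Hermann, 1968.\\
{[T]} V. Turaev, Nilpotent homotopy types of closed 3-manifolds. In: Topology (Leningrad, 1982), Lecture Notes in Math. {\bf 1060}, Springer, 1984, 355--366.\\
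{[Wa]} L. Washington, Introduction to Cyclotomic Fields. Second edition, Springer, 1997.\\
{[Wo]} M. M. Wood, Nonabelian Cohen--Lenstra moments. Duke Math. J. {\bf 168} (2019), 377--427.
\end{flushleft}
}

\end{document}
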